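\documentclass[aps]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}

\title{An exact criterion for diffusion-induced extensive chaos in random oscillator networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complex Ginzburg-Landau equation on sparse random
networks has topological entropy proportional to the number of nodes
if and only if its linear and nonlinear dispersion coefficients
differ, $c_1\neq c_2$. On Erd\H{o}s-R\'enyi networks and on scale-free
networks with leaves, this holds at every coupling strength. On
Barab\'asi-Albert networks with $m\geq 2$ links per new node, it holds
below an explicit coupling strength. Neither the Benjamin-Feir
instability nor unequal diffusion constants are required. The proof
uses no mean-field approximation. It constructs a chaotic motif,
screens it from the rest of the network by nearly dead oscillators,
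and shows that such motifs occur with positive density.
\end{abstract}


\maketitle

Identical limit-cycle oscillators can become chaotic when they are
coupled by diffusion~\cite{Kuramoto,Aranson}. For networks, Nakao and
Mikhailov~\cite{NM,Nakao} derived a complex Ginzburg-Landau (CGL)
equation and showed that its uniform oscillation can be unstable under
the Benjamin-Feir (BF) condition $1+c_1c_2<0$. At one pair $(c_1,c_2)$
they found chaos numerically on scale-free networks. Their mean-field
theory accounts for the amplitude patterns, but it reduces each node
to an autonomous planar system, which cannot be chaotic. Extensive
chaos, in which the entropy grows in proportion to the size $N$, has
been studied numerically for global coupling~\cite{Global} and on
sparse networks~\cite{Luccioli}.

The rigorous results known to us concern other settings. Nijholt
{\it et al.}~\cite{Nijholt} proved that diffusion can create invariant
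sets of positive entropy on a wide class of networks. They use units
of dimension at least four, tune the diffusion matrix to a triple
instability of the given network, and do not address growth with $N$.
Robust chaos has been established for four phase oscillators with
suitable coupling functions~\cite{Karatetskaia}. In continuous media,
positive entropy per unit length has been proved for special
equations, including a quintic CGL equation with broken phase
symmetry, by assembling many weakly interacting localized
structures~\cite{Zelik}. We borrow this strategy. In a random network,
however, all links have the same strength, the degrees are unbounded,
and we have no stable background on which to place the structures.

Here we determine all pairs $(c_1,c_2)$ for which the network CGL
equation has extensive topological entropy. The result applies to
individual realizations of the standard sparse ensembles, with the
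coupling strength and the mean degree fixed as $N\to\infty$.

After removal of the common frequency, the equation of Ref.~\cite{NM}
reads
\begin{align}
\label{CGL}
\dot W_j=f(W_j)+\sigma\sum_{k=1}^N L_{jk}W_k,\qquad
f(W)=W-(1+ic_2)|W|^2W,\qquad \sigma=K(1+ic_1).
\end{align}
Here $K>0$, and $L_{jk}=A_{jk}-k_j\delta_{jk}$ is the Laplacian of an
undirected network with degrees $k_j$. Loops are discarded, and
multiple links are counted with multiplicity. We put
$\kappa_1=\sqrt{1+c_1^2}$ and $\kappa_2=\sqrt{1+c_2^2}$, and write $C$
for various constants independent of $N$. Since $L$ is symmetric and
non-positive,
\begin{align}
\label{Ball}
\frac12\frac{d}{dt}\sum_j|W_j|^2\leq\sum_j|W_j|^2-\sum_j|W_j|^4 .
\end{align}
There is thus a global attractor inside the ball $\sum_j|W_j|^2\leq N$.
Its topological entropy $h$ is the exponential growth rate of the
number of distinguishable trajectories. By the variational
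principle~\cite{KH}, $h$ is the supremum of the Kolmogorov-Sinai
entropies of the ergodic measures. It may therefore also be computed
from trajectories starting in any larger ball.

We treat two kinds of random networks. In a Barab\'asi-Albert (BA)
network~\cite{BA}, each new node sends $m\geq1$ links, one after
another, to earlier nodes chosen with probability proportional to
their current degree (the sequential model of Ref.~\cite{Berger}). An
uncorrelated network is obtained by randomly pairing the link ends of
nodes with independent degrees. We assume that their distribution
$P(k)$ is positive exactly for $k\geq m$, where $m\geq1$, and that
$\sum_k k^{7/4}P(k)<\infty$. This includes $P(k)\propto k^{-3}$.
Erd\H{o}s-R\'enyi networks of any fixed positive mean degree are also
counted as uncorrelated, and are assigned $m=1$. Our results are as
follows.

(i) {\em Extensive chaos.} Let $c_1\neq c_2$. Suppose that either
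$m=1$ and $K>0$ is arbitrary, or $m\geq2$ and
\begin{align}
\label{Range}
0<K<\frac{1}{(m+1)\left(1+3\sqrt{1+c_1^2}\right)} .
\end{align}
Then there is $c>0$, independent of $N$, such that $h\geq cN$ with
probability tending to one as $N\to\infty$. Moreover, Eq.~(\ref{CGL})
then has an ergodic measure with at least $cN$ positive Lyapunov
exponents. If an uncorrelated network has a giant component, the same
holds for that component alone.

(ii) {\em Optimality of the scaling.} On every network,
$h\leq(2+\sqrt2\,\kappa_2)N$.

(iii) {\em Absence of chaos.} If $c_1=c_2$, then $h=0$ on every
network and for every $K$. Also $h=0$ whenever
$K|\Lambda^{(2)}|>(1+\kappa_2/2)^2$, where $\Lambda^{(2)}$ is the
second largest eigenvalue of $L$.

The last statement shows that some restriction on $K$ is unavoidable
on expanders, such as those produced by preferential attachment with
$m\geq2$~\cite{Mihail}.

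Statements (ii) and (iii) follow from standard energy arguments, which
we give first. The symmetric part of the Jacobian of Eq.~(\ref{CGL})
is the sum of $KL\leq0$ and of $2\times2$ blocks with eigenvalues
$1-2|W_j|^2\pm\kappa_2|W_j|^2$. Hence $n$-dimensional volumes grow at a
rate of at most $n+\kappa_2(n\sum_j|W_j|^4)^{1/2}$. By
Eq.~(\ref{Ball}), the mean of $\sum_j|W_j|^4$ in an invariant measure
is at most $N$. Ruelle's inequality~\cite{Ruelle} bounds the entropy
of an ergodic measure by the sum of its positive exponents. If there
are $n_+$ of them, we obtain
\begin{align}
\label{Upper}
h_{\rm KS}\leq n_++\kappa_2\sqrt{n_+N}.
\end{align}
As $n_+\leq2N$, this proves (ii). It also shows that the claim on
exponents in (i) follows from $h\geq cN$, after $c$ is reduced.

For $c_1=c_2$ we use the known variational structure~\cite{Aranson}.
With $E=\sum_j(|W_j|^4/2-|W_j|^2)-K\sum_{j,k}L_{jk}W_j^*W_k$,
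Eq.~(\ref{CGL}) becomes
$\dot W_j=-ic_1W_j-(1+ic_1)\,\partial E/\partial W_j^*$, so that
$\dot E=-2\sum_j|\partial E/\partial W_j^*|^2$. All invariant measures
are supported on the critical set of $E$, where the flow is a rigid
rotation. Thus $h=0$. For the second part of (iii), let
$\bar W=N^{-1}\sum_jW_j$ and $u_j=W_j-\bar W$. On the attractor
$|\bar W|\leq1$, and therefore
\[
{\rm Re}\,u_j^*[f(W_j)-f(\bar W)]\leq
\left[1-|W_j|^2+\kappa_2(|W_j|+1)\right]|u_j|^2\leq(1+\kappa_2/2)^2|u_j|^2 .
\]
Since $\sum_ju_j=0$, the sum $\sum_j|u_j|^2$ decays exponentially
under the stated condition. The attractor then consists of uniform
states, and $h=0$.

The proof of (i) takes six steps. The first three construct a finite
tree $\mathcal T$. The next two show that each suitable copy of
$\mathcal T$ in a network adds a fixed amount of entropy. The last one
counts the copies.

(1) {\em A horseshoe for four phases.} Consider the chain
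\begin{align}
\label{Chain}
\dot\theta_a=\omega_a+\sum_{b=a\pm1}J_{ab}\sin(\theta_b-\theta_a+\alpha),
\qquad a,b\in\{1,2,3,4\},\quad J_{ab}=J_{ba}>0 .
\end{align}
We show that, for every $\alpha$, its phase differences have a
hyperbolic horseshoe for an open set of $\omega_a$ and $J_{ab}$.
Reversibility and chaos in such chains were observed by Topaj and
Pikovsky~\cite{Topaj}.

First take $J_{12}=J_{23}=1$ and $J_{34}=0$. With
$\psi_a=\theta_a-\theta_2$ and $\nu_a=\omega_a-\omega_2$ for $a=1,3$,
\begin{align}
\label{Plane}
\dot\psi_1=\nu_1-2\cos\alpha\sin\psi_1-\sin(\psi_3+\alpha),\qquad
\dot\psi_3=\nu_3-2\cos\alpha\sin\psi_3-\sin(\psi_1+\alpha).
\end{align}
If $\cos\alpha\neq0$, put $\nu_1=-\nu_3=\nu$,
$\psi_1=\alpha+\pi/2+u+v$ and $\psi_3=\alpha+3\pi/2+u-v$. This gives
\[
\dot u=Q(u)\sin v,\qquad \dot v=\nu-\cos u\cos v,\qquad
Q(u)=2\cos\alpha\sin(u+\alpha)+\sin(u+2\alpha),
\]
with $Q(0)=2\sin2\alpha$. If $\cos\alpha=0$, put $\nu_1=0$,
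$\nu_3=\nu$, $\psi_1=u+\pi/2-\alpha$ and $\psi_3=v+\pi-\alpha$. Then
$\dot u=Q\sin v$ with $Q\equiv1$, and $\dot v=\nu-\cos u$. Both systems
are invariant under $(u,v,t)\to(u,-v,-t)$.

Suppose $\sin\alpha\neq0$, so that $Q_0=Q(0)\neq0$. Set
$\nu=1-\mu^4/2$, $u=\mu^2\tilde u$, $v=\mu^3\tilde v$, and use the time
$\mu t$. As $\mu\to0$, both systems converge in $C^1$ on bounded sets
to
\[
\tilde u'=Q_0\tilde v,\qquad \tilde v'=(\tilde u^2-1)/2 .
\]
This system conserves $Q_0\tilde v^2-\tilde u^3/3+\tilde u$. It has a
saddle at $({\rm sgn}\,Q_0,0)$, whose unstable separatrix crosses the
line $\tilde v=0$ transversally at $\tilde u=-2\,{\rm sgn}\,Q_0$. For
small $\mu$ the crossing persists, and the saddle remains on that
line, at $\cos u=\nu$. Reflection then closes the separatrix into a
homoclinic loop of Eq.~(\ref{Plane}). The case $\sin\alpha=0$ is not
used below, and we dispose of it at the end of this step.

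Now let $J_{34}=J$ be small and put $\psi_4=\theta_4-\theta_3$. The
equation for $\psi_3$ gains the term $J\sin(\psi_4+\alpha)$. For large
$\omega_4$ we have $\dot\psi_4>0$ everywhere. With $\psi_4$ as time, we
thus obtain a periodically forced planar system. Let
$(\chi_1,\chi_3)$ be the nonzero bounded solution of the adjoint
variational equation along the loop. It decays exponentially and is
normal to the loop. The $O(J)$ change of $\dot\psi_4$ only rescales the
planar vector field, so it does not contribute to the Melnikov
function, which is
\[
\mathcal M(\psi_0)={\rm Im}\left[e^{i(\psi_0+\alpha)}\hat\chi(\omega_4)\right],
\qquad
\hat\chi(\omega)=\int_{-\infty}^{\infty}\chi_3(t)\,e^{-i\theta_3(t)}e^{i\omega t}\,dt .
\]
Here $\theta_3(t)$ is evaluated on the unperturbed loop. Since
$\psi_1$ is not constant on the loop, $\chi_3\not\equiv0$. The Fourier
transform $\hat\chi$ is therefore analytic and not identically zero,
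and we can choose a large $\omega_4$ with $\hat\chi(\omega_4)\neq0$.
Then $\mathcal M$ has simple zeros. By Melnikov's theorem~\cite{Palmer}
there is a transversal homoclinic orbit for small $J>0$. By the
Smale-Birkhoff theorem there is a horseshoe, which persists under
$C^1$-small perturbations~\cite{KH}.

If $\sin\alpha=0$, then $Q(u)=3\sin u$. For $\nu=0$, the points $(0,\pm\pi/2)$
are nodes, and this choice gives no loop. We make no claim in that
case: the assertion of this step, here and below, is restricted to
$\sin\alpha\neq0$, which is the case that corresponds to $c_1\neq c_2$.

(2) {\em A chaotic motif.} We next realize Eq.~(\ref{Chain}) with
identical oscillators and identical links. The building block is a
{\em unit}. It has a distinguished node, the {\em port}, with $d=m+2$
external links. Let $I$ be the sum of the amplitudes at their far ends.

For $m\geq2$ the unit is the port alone, and
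$\dot W=f(W)+\sigma(I-dW)$. Condition~(\ref{Range}) gives $Kd<1$. For
$I=0$ there is an exponentially stable cycle with $|W|^2=1-Kd$ and
frequency $\Omega=-c_2-Kd(c_1-c_2)$.

For $m=1$ the port carries, in addition, $\ell$ leaves. Throughout the
construction, leaves of the same node are given equal amplitudes. This
defines an invariant subspace of Eq.~(\ref{CGL}). With leaf amplitude
$V$,
\[
\dot W=f(W)+\sigma[\ell(V-W)+I-dW],\qquad \dot V=f(V)+\sigma(W-V).
\]
For $I=0$ and large $\ell$, the variable $W$ is fast and damped,
because ${\rm Re}\,\sigma>0$. By Fenichel's theorem~\cite{Fenichel}
there is an attracting slow manifold $W=V-(d/\ell)V+O(\ell^{-2})$, on
which $\dot V=f(V)-\sigma(d/\ell)V+O(\ell^{-2})$. The errors are
estimated in $C^1$ with respect to $V$ and the real parameter $d$.
Hence there is again an exponentially stable, rigidly rotating cycle,
with $\partial\Omega/\partial d=-K(c_1-c_2)/\ell+O(\ell^{-2})$. We fix
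$\ell$ so large that this derivative is nonzero.

In both cases let $\theta$ be the asymptotic phase of the unit, equal
to $\arg W$ on the cycle. On the cycle, the contribution of $I$ to
$\dot\theta$ is real-linear in $I$ and invariant under common
rotations. It thus equals ${\rm Im}(ZI/W)$ with a complex constant
$Z$. The input $I=\epsilon W$ amounts to lowering $d$ by $\epsilon$,
so that
\[
{\rm Im}\,Z=-\partial\Omega/\partial d\neq0 .
\]
Therefore $\alpha=\arg Z$ satisfies $\sin\alpha\neq0$. This is the only
place where $c_1\neq c_2$ is used.

The {\em motif} consists of four units and seven {\em relay} nodes.
Consecutive ports $a$ and $b$ are joined through a relay of degree
$1/(\epsilon J_{ab})$. Each port $a$ is also linked to a relay of its
own, of degree $1/(\epsilon J_a)$. This uses at most $3\leq d$ links of
each port. The remaining links of ports and relays are called
{\em free}. For the moment, their far ends are held at zero.

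For small $\epsilon$ the relays are fast and damped. On the slow
manifold, a relay of degree $1/(\epsilon J)$ has amplitude
$\epsilon J$ times the sum of the adjacent port amplitudes, up to
$O(\epsilon^2)$. Thus
$I_a=\epsilon[J_aW_a+\sum_bJ_{ab}(W_a+W_b)]+O(\epsilon^2)$. The product
of the four cycles persists as a normally attracting
torus~\cite{Fenichel}, on which
\[
\dot\theta_a=\Omega+\epsilon|Z|\Big[\Big(J_a+\sum_bJ_{ab}\Big)\sin\alpha
+\sum_bJ_{ab}\sin(\theta_b-\theta_a+\alpha)\Big]+O(\epsilon^2)
\]
in $C^1$. In the time $\epsilon|Z|t$, the phase differences obey
Eq.~(\ref{Chain}) up to $O(\epsilon)$. As in Ref.~\cite{Ko}, unequal
total couplings act as unequal frequencies. Since $\sin\alpha\neq0$,
positive $J_a$ can produce any frequency differences. We choose
rational $J_a$ and $J_{ab}$ in the open set of step (1). We then fix a
small $\epsilon$ for which the horseshoe persists and all relay degrees
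are integers larger than $m$.

To remove the rotational symmetry, write the motif amplitudes as
$e^{i\phi}x$, where $\phi$ is the argument of the first port. Then $x$
lies in a real vector space and obeys an autonomous equation
$\dot x=X(x)$. It has a horseshoe $\mathcal H$, which is hyperbolic in
the whole $x$-space because the torus is normally attracting. Since
$\mathcal H$ has positive entropy, there are $h_0,\varrho>0$ with the
following property. For arbitrarily large $T$, at least $e^{h_0T}$
orbits in $\mathcal H$ are pairwise more than $\varrho$ apart at some
time in $[0,T/2]$. We call them {\em reference orbits}.

Let $\delta\in(0,1/2)$ be a small number, to be fixed in terms of the
motif alone. If the far ends of the free links have amplitudes of at
most $\delta^2$, then near $\mathcal H$
\begin{align}
\label{Forced}
\dot x=X(x)+w,\qquad |w|\leq C\delta^2,\qquad |\dot\phi|\leq C,
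\end{align}
where $w$ and $\dot\phi$ are continuous functions of $x$, $\phi$ and
those amplitudes.

(3) {\em Screening by nearly dead oscillators.} To each free link we
attach a tree, the {\em screen}, whose root can be kept this small
whatever the rest of the network does. We assign a disk centered at
zero to every variable outside the motif. On its boundary the velocity
will point either strictly inward or strictly outward, provided that
all other variables lie in their disks and $x$ is within $\delta$ of
$\mathcal H$. Let $B\geq2$ be a constant, fixed in step (6) in terms of
the ensemble alone, and put $C_0=2+|\sigma|$ and $U=C_0B^2$. The screens
are joined to the rest of the network at {\em outer nodes}, whose disks
will have radius $U$.

The root of a screen is a {\em hub} with $M$ further neighbors, which
form the first layer. Their disks have radius $r_1\leq\delta^2/2$. In
place of the hub amplitude we use its deviation $\xi$ from the mean of
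the first layer, with radius $r_0=r_1/(1+2|\sigma|)$. The hub amplitude
is then at most $2r_1\leq\delta^2$, as Eq.~(\ref{Forced}) requires.

For $m=1$ the first layer consists of leaves, and we take
$r_1=\delta^2/2$. Their common amplitude obeys $\dot V=f(V)+\sigma\xi$.
At $|V|=r_1$ we have $d|V|/dt\geq3r_1/4-|\sigma|r_0>0$, so the velocity
points outward. One of the hubs has one extra link, which leads to the
only outer node.

For $m\geq2$ the screen has $D$ layers. Each of their nodes has degree
$m$ or $m+1$, as specified in step (6). One of its links leads toward
the hub, and the others lead to the next layer or, from layer $D$, to
outer nodes. Put
\[
\beta=K(m+1),\qquad q=\frac{\beta\kappa_1}{1-\beta},\qquad
r_*^2=\frac{1-\beta}{3}.
\]
Condition~(\ref{Range}) says precisely that $\beta<1$ and $q<1/3$. Fix
$\lambda>1$ with $\lambda q<1/3$. The radii $r_1,r_2,\ldots$ of the
successive layers are
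\[
2^{-n_0}r_*,\ \ldots,\ r_*/2,\ r_*,\ 2r_*,\ 2\lambda r_*,\ 2\lambda^2r_*,\ \ldots,
\]
where $n_0$ is so large that $r_1\leq\delta^2/2$. Let $D$ be the last
index with $r_D<U$. All neighbors of a node in layer $n$ then have
amplitudes of at most $r_{n+1}$. At $|W|=r_n$, Eq.~(\ref{CGL}) gives
\begin{align}
\label{Layers}
\frac{d|W|}{dt}&\geq r_n\left[1-r_n^2-\beta(1+2\kappa_1)\right]
\geq(1-\beta)\,r_n\left(\tfrac23-2q\right)>0
&&\mbox{if } r_n\leq r_*,\nonumber\\
\frac{d|W|}{dt}&\leq r_n\left[1-r_n^2+\beta(\lambda\kappa_1-1)\right]
\leq(1-\beta)\,r_n\left(\lambda q-\tfrac13\right)<0
&&\mbox{if } r_n\geq2r_* .
\end{align}
Thus the outer layers reduce large signals by nonlinear damping, and
the inner layers stay near the unstable state $W=0$.

In both cases $\dot\xi=-\sigma M\xi+F$. The term $F$ consists of $f$ at
the hub and the coupling along its one or two other links, minus the
mean of the right-hand sides of Eq.~(\ref{CGL}) over the first layer.
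It is bounded independently of $M$. We fix $M>m$ with
$KMr_0>\sup|F|$, so that the velocity of $\xi$ points inward. The motif
together with its screens is the tree $\mathcal T$. It does not depend
on $N$.

We must still bound the rest of the network. For $c_1\neq0$ there is no
maximum principle, and nodes of large degree require care. A
{\em copy} of $\mathcal T$ is an induced subgraph isomorphic to
$\mathcal T$ whose only other links are the prescribed ones to outer
nodes. Put $b_n=B^{(5/2)^n}$. Call a path $v_0,\ldots,v_n$ with
$n\geq0$ {\em steep} if $k_{v_i}\leq b_i$ for $i<n$ and $k_{v_n}>b_n$.
Call a copy {\em tame} if no steep path starts at one of its outer
nodes and avoids the copy.

Suppose that a network contains $n_c$ tame copies which are pairwise
disjoint and non-adjacent. The remaining nodes form the
{\em environment}. For each of them define
\[
R_j=\max\Big\{B,\ \max_l\,k_l^{\,(2/5)^{{\rm dist}(j,l)}}\Big\},
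\]
where $l$ runs over the nodes connected to $j$ within the environment,
and distances are measured there. Then $k_j\leq R_j$, and
$R_k\leq R_j^{5/2}$ for adjacent nodes of the environment. Tameness
gives $R_j=B$ at all outer nodes. We assign to node $j$ the radius
$C_0R_j^2$, which equals $U$ at the outer nodes. Every neighbor of $j$,
including any neighbor in a screen, has amplitude at most $C_0R_j^5$.
On the boundary of the disk, therefore,
\begin{align}
\label{Env}
\frac{d|W_j|}{dt}\leq C_0R_j^2-C_0^3R_j^6+|\sigma|C_0R_j^6<0 .
\end{align}

(4) {\em Independent motion of the motifs.} Assign an arbitrary
reference orbit $z$ to each of the $n_c$ copies. We construct an exact
solution of Eq.~(\ref{CGL}) on $[0,T]$ such that, in every copy,
\begin{align}
\label{Shadow}
x(t)=z(s(t))+y(t),\qquad |y|\leq\delta,\qquad s(0)=0,\qquad|\dot s-1|\leq\delta .
\end{align}
Let $E^s\oplus E^u\oplus\mathbb RX$ be the continuous hyperbolic
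splitting over $\mathcal H$. For given $z=z(s)$, $y$ and $w$, define a
number $p$ and a vector $g$ by
\[
g=X(z+y)+w-(1+p)\left[X(z)+DX(z)y\right],\qquad g\in E^s_z\oplus E^u_z .
\]
For small $\delta$ the vector in brackets is uniformly transversal to
$E^s_z\oplus E^u_z$. Hence $p$ and $g$ are unique and continuous, and
$|p|+|g|\leq C\delta^2$. Equation~(\ref{Forced}) is satisfied if
\begin{align}
\label{SY}
\dot s=1+p,\qquad \dot y=\dot s\,DX(z(s))\,y+g .
\end{align}
Let $\Phi(s,s')$ be the linearized flow along $z$, and let $\Pi^s$ and
$\Pi^u$ be the projections of the splitting at $z(s')$. The Green
function is $G(s,s')=\Phi(s,s')\Pi^s$ for $s>s'$ and
$G(s,s')=-\Phi(s,s')\Pi^u$ for $s<s'$. It decays exponentially in
$|s-s'|$, uniformly in $z$.

Consider all continuous paths on $[0,T]$ of the disk variables and of
the triples $(s,\phi,y)$. We require that each disk variable lies in
its disk, and that $0\leq s\leq2T$, $|\phi|\leq CT$ and
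$|y|\leq\delta$. These paths form a closed, bounded, convex set. We map
this set into itself as follows.

Each disk variable is replaced by the solution of its own equation,
with the neighboring amplitudes (or $F$) taken from the given paths. If
its velocity points inward, we integrate forward from the value zero at
$t=0$. If it points outward, we integrate backward from the value zero
at $t=T$. By step (3), the new path stays in its disk. In each copy,
$\phi$ is replaced by the integral of its right-hand side, and $s$ and
$y$ are replaced by
\[
\hat s(t)=\int_0^t[1+p(t')]\,dt',\qquad
\hat y(t)=\int_0^TG\big(\hat s(t),\hat s(t')\big)\,g(t')\,dt' ,
\]
with $p$ and $g$ computed from the given paths. For small $\delta$ we
have $|p|\leq\delta$, and then $|\hat y|\leq C\delta^2\leq\delta$. These
constants depend only on the motif, and not on $T$, the screens or the
network.

The map is continuous, and its images have uniformly bounded time
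derivatives. By the Arzel\`a-Ascoli and Schauder theorems it has a
fixed point. At the fixed point, differentiation gives Eq.~(\ref{SY}),
and all other variables satisfy their own equations. We have obtained
a solution of Eq.~(\ref{CGL}) with property~(\ref{Shadow}).

(5) {\em Counting trajectories.} Step (4) gives one solution for each
of at least $e^{n_ch_0T}$ assignments. All of them lie in a ball that
does not depend on $T$. Different assignments might give similar
solutions, because the clocks $s(t)$ may differ. To control this,
record for each copy the integer part of $[s(t)-t]/\sqrt\delta$ at the
times $t=0,\delta^{-1/2},2\delta^{-1/2},\ldots$ up to $T$. By
Eq.~(\ref{Shadow}), the first entry is zero and successive entries
differ by at most one. There are thus at most $3^{n_cT\sqrt\delta}$
records. We keep only the solutions with the most frequent one.

Any two of these solutions have $|s-s'|\leq3\sqrt\delta$ on $[0,T]$ in
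every copy. In some copy their reference orbits are more than $\varrho$
apart at a time $s_0\leq T/2$. At the time $t\leq T$ with $s(t)=s_0$,
\[
|x(t)-x'(t)|\geq\varrho-2\delta-3\sqrt\delta\,\max_{\mathcal H}|X| .
\]
We fix $\delta$ so small that step (4) applies, that this bound exceeds
$\varrho/2$, and that $\sqrt\delta\ln3\leq h_0/2$. Since $x$ is a
uniformly continuous function of the amplitudes near $\mathcal H$, the
solutions are separated by a distance independent of $T$. Letting
$T\to\infty$, we find
\begin{align}
\label{Lower}
h\geq n_ch_0/2
\end{align}
for every network with $n_c$ disjoint, non-adjacent, tame copies of
$\mathcal T$.

(6) {\em Counting motifs.} We use the following local limit
theorems~\cite{Berger,Garavaglia,Hofstad}. For each fixed radius, the
empirical distribution of the neighborhoods of the nodes converges in
probability to the distribution of the neighborhood of the root in a
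random tree. For uncorrelated networks, the root has degree
distribution $P(k)$, and the other nodes have independent degrees with
distribution $kP(k)/\langle k\rangle$. In the Erd\H{o}s-R\'enyi case
$P$ is Poissonian. For BA networks, every node of the tree has a
position $\zeta\in(0,1)$, with density $2\zeta$ at the root. A node at
$\zeta$ has $m$ older children, or $m-1$ if it is younger than its
parent, placed independently and uniformly in $(0,\zeta)$. Its younger
children form a Poisson process on $(\zeta,1)$ of intensity
$\Gamma/\zeta$. Here $\Gamma$ is an independent gamma variable, of
shape $m+1$ if the node is older than its parent and $m$ otherwise.

All our ensembles satisfy $\mathbb E\sum_jk_j^{7/4}\leq CN$. For
uncorrelated networks this is immediate. In a BA network, each link of
the $t$-th node goes to an earlier node $j$ with probability $k_j/S$,
where $S\geq2m(t-2)$ is deterministic. This multiplies
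$\mathbb E[k_j(k_j+1)]$ by $1+2/S$. Hence $\mathbb Ek_j^2\leq CN/j$ and
$\mathbb Ek_j^{7/4}\leq(CN/j)^{7/8}$, and the sum over $j$ is $O(N)$.

Tracing steep paths backward from their last node, we see that the
number of those of length $n$ is at most
$b_1\cdots b_{n-1}\sum_{k_l>b_n}k_l$. The product is at most
$b_n^{2/3}$, and the sum is at most $b_n^{-3/4}\sum_lk_l^{7/4}$.
Therefore
\begin{align}
\label{Steep}
\mathbb E\,\#\{\mbox{steep paths of length }n\}\leq CN\,b_n^{-1/12},
\end{align}
with $C$ independent of $B$ and $n$. In the limiting tree, a steep path
thus starts at the root with probability at most
$C\sum_nb_n^{-1/12}$, which tends to zero as $B\to\infty$. Almost
surely, then, there is a $B$ for which all degrees at each depth $n$
are at most $b_n$. Call a rooted branch with this property tame. The
branches descending from the children of the root are tame as well,
with $B^3$ in place of $B$.

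We can therefore fix $B$, independently of $\mathcal T$, so that the
branch of a child of the root is tame with positive probability. If an
uncorrelated network has a giant component, we choose $B$ so that the
branch is both tame and infinite with positive probability. For BA
networks we take an older child. There are then $\zeta_*<1$ and a set
$\Sigma\subset(0,\zeta_*)$ of positive measure such that an older node
at any position in $\Sigma$ has a tame branch with positive
probability.

Root $\mathcal T$ at a hub, which for $m=1$ is the hub with the outer
link. We claim that, with some probability $p_0>0$, the root of the
limiting tree is the root of a tame copy of $\mathcal T$. For
uncorrelated networks this holds because all degrees in $\mathcal T$
have positive probability and the outer branches are independent. For
BA networks we must also assign ages. If $m=1$, the outer node is the
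older child of the root, and all other nodes are younger than their
parents. If $m\geq2$, we proceed outward from the root. Each motif node
and each hub has at least $m$ children. We declare the required $m$ or
$m-1$ of them older and the rest younger. Each node in a layer is given
only its required older children. This fixes its degree as $m$ or
$m+1$, for both kinds of networks, and makes all outer nodes older than
their parents. A tree has no cycles, so an open nonempty set of
positions in $(\zeta_*,1)$ respects these ages. With positive
probability the nodes of $\mathcal T$ have such positions and no other
children, and the outer nodes lie in $\Sigma$. Their branches are
conditionally independent, and the claim follows.

We now return to finite $N$. For fixed $n$, being the root of a copy
that is not spoiled by a steep path of length at most $n$ is a local
property. At least $3p_0N/4$ nodes have it, with probability tending to
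one. All degrees in such a copy and at its outer nodes are bounded by a
constant. Hence any node belongs to, or is an outer node of, a bounded
number of these copies. By Eq.~(\ref{Steep}) and Markov's inequality,
longer steep paths spoil more than $p_0N/8$ of them with probability at
most $C\sum_{n'>n}b_{n'}^{-1/12}$. As $n$ is arbitrary, there are at
least $p_0N/2$ tame copies with probability tending to one. Each of them
meets or touches a bounded number of others. A greedy selection thus
gives $n_c$ proportional to $N$, and Eq.~(\ref{Lower}) yields
$h\geq cN$.

For the giant component, we take the outer branches infinite in the
definition of $p_0$, and add the local requirement that the component
of the root has at least $n$ nodes. The fraction of nodes that meet
this requirement outside the giant component tends to zero in
probability, as $N\to\infty$ and then $n\to\infty$~\cite{Hofstad}. The
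same count therefore holds within the giant component. This completes
the proof of (i).

In conclusion, the line $c_1=c_2$ is the only obstruction to extensive
topological entropy in these networks, at every coupling strength if
$m=1$ and in the range~(\ref{Range}) otherwise. The chaotic region
contains the whole BF-unstable region. It also contains the case
$c_1=0$, $c_2\neq0$ of equal diffusion constants, where the uniform
oscillation is linearly stable. For the values $c_1=-2$ and $c_2=2$ of
Ref.~\cite{NM}, we obtain extensive chaos at all $K$ on
Erd\H{o}s-R\'enyi networks and on scale-free networks with leaves. On
the BA networks with $m=10$ used there, we obtain it for
$K\leq0.0117$. This overlaps the regime of partial amplitude death, in
which the mean-field theory predicts only regular motion.

The result has two limitations. First, for those BA networks it does
not reach the window $0.028<K<0.078$ in which chaos was simulated, and
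the optimal bound on $K$ for $m\geq2$ remains unknown. Second, the
constructed trajectories are of saddle type, and the density of our
motifs is extremely small. We have not shown that typical initial
conditions are chaotic, or that this mechanism is visible at $N=1000$.
Whether the same networks have extensively chaotic states that attract
an open set of initial conditions is left open.

\end{document}
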